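\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fu}{\mathfrak{u}}

\title{The size of Kloosterman sums on $GL_n$ to prime power moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We evaluate the Kloosterman sums of $GL_n$, for every $n$ and every relevant Weyl element, when the moduli are high powers of a fixed prime whose exponents keep a bounded distance from finitely many hyperplanes. The result is a sum of at most $n!$ explicit terms indexed by Hankel matrices. It extends the evaluations of Sali\'e for $GL_2$ and of D\k{a}browski and Fisher for $GL_3$. The size of the terms is given by a piecewise linear function of the exponents, and we show that the sum itself attains this size. Finally we deduce that the best power saving over the trivial bound for the long Weyl element, over all powers of a fixed prime, is $\frac{3}{2n}+O(n^{-2}\log n)$.
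\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a prime $p$ and an integer $n\geq2$. Let $K=GL_n(\Zp)$ and let $\psi$ be the standard character of $\Qp$, with kernel $\Zp$. Let $U$ and $U_-$ be the upper and lower unitriangular matrices over $\Qp$. For $u$ in either group, let $\chi(u)$ be the sum of the entries adjacent to the diagonal.

A subset $S$ of $I=\{1,\dots,n-1\}$ divides $\{1,\dots,n\}$ into intervals, called \emph{blocks}, where $k$ and $k+1$ share a block when $k\in S$. Let $V_S\subset U$ consist of the matrices whose diagonal blocks are the identity, and let $w_S$ be the permutation matrix which reverses each block. For $S\neq I$ and $a=w_S\tau$, with $\tau$ an invertible diagonal matrix which is scalar on each block, the Kloosterman sum is
$$\Kl(a)=\int_{U_-\times V_S}\mathbf 1_K(u_-av)\,\psi\bigl(\chi(u_-)+\chi(v)\bigr)\,du_-\,dv .$$
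This is a finite sum over $U_-(\Zp)\backslash(K\cap U_-aV_S)/V_S(\Zp)$. After multiplication by the longest element $w_0$, it is the usual sum for the Weyl element $w_0w_S$ and the moduli $c_k=\tau_1\cdots\tau_k$. The long element corresponds to $S=\emptyset$. Put $r_k=\val(c_k)$. We assume that $r_n=0$ and that $r_k\geq0$ for $k\notin S$, as the sum is otherwise empty.

\begin{example}
For $n=2$ and $a=\mathrm{diag}(c,-b/c)$, with $c=p^r$ and $b$ a unit, $\Kl(a)$ is the classical sum $S(1,b;c)$. For large $r$, Sali\'e [Sa] wrote it as a sum over the square roots of $b$, each term having size about $p^{r/2}$.
\end{example}

It is a basic problem to find the true size of these sums in higher rank. The trivial bound $p^{(1+\epsilon)\sum r_k}$ is due to D\k{a}browski and Reeder [DR]. For $GL_3$ the sums were studied in [BFG] and [St], and D\k{a}browski and Fisher [DF] treated prime power moduli by stationary phase. For general $n$, power savings were proved by Blomer and Man [BM], Miao [M] and Linn [Li], the saving in the exponent in [Li] being of order $n^{-2}$ for the long element. See [CCL] and [CCLY] for other groups. Apart from the sums which reduce to hyper-Kloosterman sums, and special moduli arising in the theory of germs [JY], we know of no evaluation for general $n$. We give one here, in the setting where $p$ is fixed and the exponents grow.

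The size of $\Kl(a)$ is governed by the following combinatorial object. A \emph{filling} is a tuple $\nu=(\nu_k)_{k\in I}$ in $[0,\infty]$, with $\nu_k=\infty$ exactly when $k\in S$. We extend it to all pairs $i<l$ by $\nu_{il}=\min\{\nu_i,\dots,\nu_{l-1}\}$. By Lemma \ref{fill} there is exactly one filling with
\begin{equation}\label{weight}
r_k=\sum_{i\leq k<l}\nu_{il}\qquad\text{for all }k\in I\setminus S,
\end{equation}
and we call it the filling of $a$. These are the ideal fillings introduced by Judd [J] to describe tropical critical points, in the variant with minima used by Rietsch [R2]. The exponent in the trivial bound is $\sum r_k=\sum(l-i)\nu_{il}$, the sum being over the finite $\nu_{il}$. The true exponent will be
$$E(\nu)=\sum_{\nu_{il}<\infty}\bigl(l-i-\tfrac12\bigr)\nu_{il}.$$
Call $\nu$ \emph{$C$-generic} if, whenever $k<l$ lie in $I\setminus S$ and $|\nu_k-\nu_l|<C$, some $i$ with $k<i<l$ has $\nu_i\leq\min(\nu_k,\nu_l)-C$. This excludes only exponents $(r_k)$ within a bounded distance of finitely many hyperplanes.

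\begin{example}
Let $S=\emptyset$. For $n=2$ we have $\nu_1=r$ and $E=r/2$. For $n=3$ and $r_1\geq r_2$ we have $\nu=(r_1-\frac{r_2}{2},\frac{r_2}{2})$ and $E=\frac{r_1}{2}+\frac{3r_2}{4}$. For $n=4$ and $r=(5m,4m,4m)$ we have $\nu=(3m,m,2m)$ and $E=\frac{17}{2}m$.
\end{example}

Next we describe the terms of the formula. Let $H$ be the set of invertible matrices $h$ with $h_{il}=0$ for $i+l>n+1$. For $v$ in a Zariski open subset of $V_S$ there is a unique $u_-\in U_-$ with $u_-av\in H$, and we put
$$\W_a(v)=\chi(u_-)+\chi(v).$$
Up to conventions this is Rietsch's superpotential [R1] for a partial flag variety. By a \emph{Hankel matrix} we mean a matrix $(\rho_{i+l-1})$ with $\rho_k=0$ for $k>n$. The critical points of $\W_a$ correspond to the Hankel matrices $h=u_-av$ in $U_-aV_S$, and there are at most $n!$ of them (Proposition \ref{crit}). For such an $h$, write $\W(h)$ for the critical value and $Q_h$ for the Hessian of $\W_a$ with respect to the entries of $v$. Let $\gamma(Q_h)$ be its Weil index, an eighth root of unity.

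\begin{theorem}\label{A}
There is a constant $C=C(n,p)$ with the following property. If the filling $\nu$ of $a$ is $C$-generic and all $\nu_k\geq C$, then
$$\Kl(a)=\sum_{\substack{h\in U_-aV_S\\ h\ \mathrm{Hankel}}}\gamma(Q_h)\,|\det Q_h|_p^{-1/2}\,\psi(\W(h)),$$
and every term has absolute value $\asymp p^{E(\nu)}$.
\end{theorem}

\begin{example}
For $n=2$ the Hankel matrices are $\left(\begin{smallmatrix}c&t\\t&0\end{smallmatrix}\right)$ with $t^2=b$. Here $\W(h)=2t/c$ and $Q_h=2c/t$, so we recover Sali\'e's formula. For $n=3$ and $S=\emptyset$ they are
$$h=\begin{pmatrix}c_1&y&t\\y&t&0\\t&0&0\end{pmatrix}\quad\text{with}\quad t^3=-c_3,\quad y^2=c_1t-c_2,\qquad\text{and}\qquad\W(h)=-\frac{2y^3}{c_1c_2}.$$
Two critical points can merge, at $y=0$, only on the excluded line $r_1=r_2$.
\end{example}

The terms of the formula could cancel, but they do not always do so.

\begin{theorem}\label{B}
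There is a constant $C=C(n,p)$ such that the following hold.
\begin{enumerate}
\item If the filling $\nu$ of $a$ is $C$-generic, then $\Kl(a)\ll p^{E(\nu)}$.
\item Suppose $p\equiv1\bmod n!$. Every $C$-generic filling $\nu$ whose finite entries are integers $\geq C$ is the filling of some $a$ with $|\Kl(a)|\gg p^{E(\nu)}$.
\end{enumerate}
\end{theorem}

Near the excluded hyperplanes we lose only a little, and this gives a statement about all prime power moduli. Let $\delta_n$ be the supremum of the $\delta$ such that, for every prime $p$, the long element sums satisfy $\Kl(a)\ll_{n,p,\delta}p^{(1-\delta)\sum r_k}$.

\begin{theorem}\label{C}
We have $\delta_n\leq\frac{3}{2(n+1)}$ and $\delta_n=\frac{3}{2n}+O(n^{-2}\log n)$.
\end{theorem}

All our implied constants depend on $n$ and $p$. So these results do not replace the bounds of [BM] and [Li] for moduli with large prime factors. We also do not determine the exact size on the excluded hyperplanes.

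The proof separates the variables according to the different sizes occurring among the $\nu_k$. This produces a chain of Levi subgroups, like the chain attached to an ideal filling in [J, Corollary 6.6]. As in the construction of the positive critical point over Puiseux series in [J, Section 5], the critical point equations are then solved one size at a time. We have no positivity, so we must show by other means that the rest of the domain contributes nothing. We do this by averaging over the compact groups used to define Howe vectors (see [B]), once for each size.

\section{Background and Notation}

We write $|\cdot|$ for the $p$-adic absolute value and for the maximum norm on $p$-adic vectors and matrices. Measures on unipotent groups are products over the matrix entries, with $\Zp$ of volume one. Let $\fb,\fb_-$ be the upper and lower triangular matrices and $\fu,\fu_-$ the strictly triangular ones. Let $B_-$ be the group of invertible elements of $\fb_-$, so that $H=w_0B_-$. Put
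$$e=\sum_iE_{i,i+1},\qquad f=\sum_iE_{i+1,i}.$$
We use the same symbols for matrices of any size. Then $\chi(u)=\tr(fu)$ on $U$ and $\chi(u_-)=\tr(eu_-)$ on $U_-$. A matrix $h$ is Hankel exactly when $hf=eh$.

Let $\Delta_k(g)$ be the leading principal $k\times k$ minor of $g$. It is constant on $U_-gU$. Let $L_S$ be the group of block diagonal matrices for $S$, and write $g_B$ for the diagonal block of $g$ indexed by an interval $B$. If $g$ is invertible and $\Delta_k(g)\neq0$ for all $k\notin S$, then $g$ is uniquely the product of a block lower triangular matrix and an element of $V_S$. We call the latter the \emph{$V_S$-factor} of $g$. Its entries are minors of $g$ divided by these $\Delta_k(g)$.

Define $\Phi$ on $GL_n(\Qp)$ by $\Phi(u_-k)=\psi(-\chi(u_-))$ for $u_-\in U_-$ and $k\in K$, and by $\Phi=0$ off $U_-K$. Then
$$\Kl(a)=\int_{V_S}\Psi(v)\,dv,\qquad\text{where}\quad\Psi(u)=\Phi(au)\psi(\chi(u)).$$
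For $u\in U\cap L_S$ we have $aua^{-1}\in U_-$ and $\chi(aua^{-1})=\chi(u)$. So $\Psi$ is a function on $(U\cap L_S)\backslash U$, and so is $\W_a$. We identify this quotient with $V_S$, which gives a right action of $U$ on $V_S$ preserving the measure.

For an even integer $m$ and a $b\times b$ matrix $g$, define
$$g^{[m]}=DgD=\bigl(p^{m(i+l-b-1)}g_{il}\bigr),\qquad D=\mathrm{diag}\bigl(p^{m(i-(b+1)/2)}\bigr).$$
This operation preserves Hankel matrices. For $u$ in $U$ or $U_-$ put $\sigma_m(u)=(p^{m|i-l|}u_{il})$. Then $\sigma_m$ is an automorphism of each group, and
$$(u_-gu)^{[m]}=\sigma_m(u_-)\,g^{[m]}\,\sigma_m(u),\qquad \chi(u)=p^{-m}\chi(\sigma_m u),\qquad\Delta_k(g^{[m]})=p^{-mk(b-k)}\Delta_k(g).$$

Finally we recall a result of Weil [W]. If $Q$ is an invertible symmetric matrix over $\Qp$, then for all large $c$
\begin{equation}\label{weil}
\int_{|y|\leq p^c}\psi(\tfrac12y^TQy)\,dy=\gamma(Q)|\det Q|^{-1/2},
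\end{equation}
where $\gamma(Q)$ is an eighth root of unity depending only on the congruence class of $Q$. These congruence classes are open.

\section{The filling of $a$}

\begin{lemma}\label{fill}
Given real numbers $r_k\geq0$ for $k\in I\setminus S$, exactly one filling satisfies \eqref{weight}.
\end{lemma}

\noindent\textit{Proof of Lemma \ref{fill}}: This is a form of the parametrisations in [J] and [R2], and we include the short argument. There is nothing to prove if $S=I$. Otherwise let $\mu$ be the least entry of a solution. Then $r_k\geq\mu k(n-k)$, with equality exactly when $\nu_k=\mu$. So $\mu=\min_k r_k/(k(n-k))$, and $\nu_k=\mu$ exactly at the indices attaining this minimum.

Cut $\{1,\dots,n\}$ at these indices. The tuple $\nu$ is a solution if and only if, on each of the resulting intervals, $\nu-\mu$ is a solution for the non-negative numbers $r_k-\mu k(n-k)$. Existence and uniqueness follow by induction on $n$. $\square$

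\begin{lemma}\label{block}
Let $\nu$ be the filling of $a$, and put $\nu_0=\nu_n=0$. Let $B=\{s+1,\dots,t\}$ with $s,t\notin S$, and suppose that $\nu_k\geq\max(\nu_s,\nu_t)$ for $s<k<t$. Put $\beta_B=\sum_{l>t}\nu_{tl}-\sum_{i\leq s}\nu_{i,s+1}$. Then for $s<k\leq t$ with $k\notin S$,
$$\val\Delta_{k-s}(a_B)=(k-s)\beta_B+\sum_{s<i\leq k<l\leq t}\nu_{il}.$$
For $k\in S$ this minor is zero.
\end{lemma}

\noindent\textit{Proof of Lemma \ref{block}}: With $r_0=0$, the left side is
$$r_k-r_s=\sum_{s<i\leq k<l}\nu_{il}-\sum_{i\leq s<l\leq k}\nu_{il}.$$
The hypothesis gives $\nu_{il}=\nu_{tl}$ when $i\in B$ and $l>t$. It gives $\nu_{il}=\nu_{i,s+1}$ when $i\leq s$ and $l\in B$. The formula follows. The last claim holds because the blocks of $a$ are antidiagonal. $\square$\\

In particular $\tau$ has valuation $\beta_B$ on each block $B$ of $S$. So \eqref{weight} also holds for $k\in S$ if we omit the infinite terms, which gives the formula for $\sum r_k$ in the introduction.

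\section{Critical points of $\W_a$}

In this section $a=w_S\tau$ is subject to no condition on valuations. The description of the critical points in part (1) below is a case of [R1]. We prove it directly, since we need the same calculation for the Hessian.

\begin{prop}\label{crit}
\begin{enumerate}
\item A point $v\in V_S$ is critical for $\W_a$ if and only if $U_-av$ contains a Hankel matrix. There are at most $n!$ such points.
\item At a critical point the Hessian has corank at most $n-b$, where $b$ is the size of the largest block.
\item Suppose there are two blocks, of sizes $k$ and $n-k$, and put $q=\tau_n/\tau_1$. Then all critical points are non-degenerate. Sending $v$ to the characteristic polynomial of the first diagonal block of $vfv^{-1}$ gives a bijection from the critical points to the monic divisors of $X^n+q$ of degree $k$ in $\Qp[X]$.
\end{enumerate}
\end{prop}

We will use the following elementary facts.

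\begin{lemma}\label{krylov}
\begin{enumerate}
\item Suppose $g\xi g^{-1}\in e+\fb_-$, and let $\rho$ be the first row of $g$. Then the matrix with rows $\rho,\rho\xi,\dots,\rho\xi^{n-1}$ lies in $U_-g$. If $\xi=f$, this matrix is Hankel.
\item Over any field, a Hankel matrix with $\Delta_1=\dots=\Delta_n=0$ is zero.
\item The group $U$ acts freely on $f+\fb$ by conjugation, and the orbits are classified by the characteristic polynomial.
\end{enumerate}
\end{lemma}

\noindent\textit{Proof of Lemma \ref{krylov}}: In (1), for $i<n$, row $i$ of $g$ times $\xi$ equals row $i+1$ plus a combination of the first $i$ rows. In (2), if $\rho_k$ is the last non-zero entry of the first row, then $\Delta_k=\pm\rho_k^k$. In (3), let $\eta\in f+\fb$ and let $e_1$ be the first basis vector. The matrix $u$ with columns $e_1,\eta e_1,\dots,\eta^{n-1}e_1$ is the only element of $U$ for which $u^{-1}\eta u$ is a companion matrix. $\square$\\

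\noindent\textit{Proof of Proposition \ref{crit}}: Let $h=u_-g\in H$, and vary $g$ infinitesimally to $g(1+Y)$, where $Y$ is any matrix. Then $u_-$ becomes $(1+X)u_-$ and $h$ becomes $h(1+Z)$, where $X\in\fu_-$ and $Z=h^{-1}Xh+Y\in\fb_-$. Since $h^{-1}eh\in\fu_-$, we have $\tr(h^{-1}ehZ)=0$. So the variation of $\chi(u_-)$ is
\begin{equation}\label{var}
\tr(eX)=-\tr(h^{-1}ehY).
\end{equation}

(1) Take $g=av$ and $Y\in\fu$. The variation of $\W_a$ is $\tr((f-h^{-1}eh)Y)$. As $f-h^{-1}eh\in\fu_-$, this vanishes for all $Y\in\fu$ exactly when $hf=eh$. The matrix $h$ determines $v$, which is its $V_S$-factor. The first row of $h$ satisfies the equations $\Delta_k(h)=\Delta_k(a)$, of degrees $1,\dots,n$. By Lemma \ref{krylov}(2) they have no solution at infinity, so they have at most $n!$ solutions.

(2) At a critical point, $Y$ lies in the kernel of the Hessian exactly when the variation of $h^{-1}eh$ vanishes. This says that $[f,Z]=0$, so that $Z=\phi(f)$ for a polynomial $\phi$ of degree less than $n$. The map $Y\mapsto Z$ has kernel $\fu\cap h^{-1}\fu_-h$, which is the tangent space to the coset $(U\cap L_S)v$.

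Put $\eta=vfv^{-1}\in f+\fb$. From $Z\in\fu+h^{-1}\fu_-h$ we get $\phi(\eta)\in\fu+a^{-1}\fu_-a$. So the kernel of the Hessian on $V_S$ embeds in the space of $\phi$ such that
\begin{equation}\label{ker}
\phi(\eta)_{il}=0\quad\text{whenever $i\geq l$ lie in the same block.}
\end{equation}
The $(i,l)$ entry of $\eta^d$ is $1$ if $i-l=d$ and $0$ if $i-l>d$. Hence the first column of a block of size $b$ imposes $b$ independent conditions on $\phi$.

(3) By (1) and Lemma \ref{krylov}, critical points correspond to $(U\cap L_S)$-conjugacy classes of nilpotent $\eta\in f+\fb$ with $a\eta a^{-1}\in e+\fb_-$. For $\eta\in f+\fb$, the last condition says that the only non-zero entries outside the two diagonal blocks are $\eta_{k+1,k}=1$ and $\eta_{1n}=q$. If $P_1,P_2$ are the characteristic polynomials of the diagonal blocks, then $\det(X-\eta)=P_1P_2-q$. So $\eta$ is nilpotent exactly when $P_1P_2=X^n+q$. Lemma \ref{krylov}(3), applied to each block, now gives the bijection.

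For non-degeneracy, let $M_d$ and $M'_d$ be the leading and trailing principal minors of $X-\eta$ of size $d$. They are monic of degree $d$. For $i\geq l$, the $(i,l)$ entry of the adjugate of $X-\eta$ is $M_{l-1}M'_{n-i}$. Therefore
$$\phi(\eta)_{il}=\operatorname{Res}_{X=0}X^{-n}\phi\, M_{l-1}M'_{n-i}.$$
Use \eqref{ker} with $i=k$, and then with $l=k+1$. It says that $\phi$ is orthogonal to
$$P_2\,\Qp[X]_{<k}+P_1\,\Qp[X]_{<n-k}$$
for the perfect pairing $\operatorname{Res}X^{-n}\phi\phi'$ on $\Qp[X]_{<n}$. Since $X^n+q$ is separable, $P_1$ and $P_2$ are coprime, and this space is all of $\Qp[X]_{<n}$. So $\phi=0$. $\square$\\

We need two more facts about Hankel matrices.

\begin{lemma}\label{scalar}
Suppose that every block of $A\in L_S$ is antidiagonal, and that $U_-AU$ contains a Hankel matrix. Then the antidiagonal entries within each block are equal.
\end{lemma}

\noindent\textit{Proof of Lemma \ref{scalar}}: There is an $\eta\in f+\fb$ with $A\eta A^{-1}\in e+\fb_-$. Within a block, the superdiagonal entries of $A\eta A^{-1}$ are the ratios of consecutive antidiagonal entries of $A$. $\square$

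\begin{lemma}\label{compact}
Consider sequences of matrices $g$ and $\xi$ with $\xi\to f$ and $g\xi g^{-1}\in e+\fb_-$. Suppose that all the $\Delta_k(g)$ are bounded. Then, along a subsequence, there are $u_-\in U_-$ such that $u_-g$ converges to a Hankel matrix.
\end{lemma}

\noindent\textit{Proof of Lemma \ref{compact}}: By Lemma \ref{krylov}(1) we may assume that $g$ has rows $\rho,\rho\xi,\dots,\rho\xi^{n-1}$, so it is enough to show that $\rho$ is bounded. If it is not, divide $g$ by a largest entry of $\rho$. A subsequence then converges to a non-zero Hankel matrix whose leading minors all vanish. This contradicts Lemma \ref{krylov}(2). $\square$

\section{Stationary phase with several scales}

From now on we work with sequences indexed by $N\to\infty$, and usually omit $N$ from the notation. Constants may depend on the sequence but not on $N$.

Let $m_1,\dots,m_\ell$ be sequences of even integers with $m_1\to\infty$ and $m_{j+1}-m_j\to\infty$, and let $\lambda\to0$ be a sequence of vectors. Let $x_j\in\Qp^{d_j}$ and $z_j$ be vector variables. Let $F_j$ be a fixed function of
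$$x_j,\dots,x_\ell,\quad z_j,\dots,z_\ell,\quad\lambda,$$
analytic near the origin. Suppose that $x_j\mapsto F_j(x_j,0,\dots,0)$ has a critical point at $0$, with Hessian $Q_j$ of rank $\rho_j$. Put
$$W(x,z)=\sum_jp^{-m_j}F_j,\qquad\mathcal I(z)=\int_{|x|\leq\epsilon}\psi(W(x,z))\,dx.$$

\begin{lemma}\label{sp}
For every small enough $\epsilon>0$, the following hold for large $N$.
\begin{enumerate}
\item We have $\mathcal I(0)\ll p^{-\frac12\sum\rho_jm_j}$.
\item Suppose all the $Q_j$ are invertible. Then $W(\cdot,0)$ has exactly one critical point $x^*$ with $|x^*|\leq\epsilon$, and its Hessian $Q^*$ satisfies $|\det Q^*|\asymp p^{\sum d_jm_j}$. There is a constant $c$ such that, if $|z_j|\leq p^{-m_j/2-c}$ for all $j$, then
$$\mathcal I(z)=\gamma(Q^*)|\det Q^*|^{-1/2}\,\psi\bigl(W(x^*,0)+\partial_zW(x^*,0)\cdot z\bigr).$$
Moreover $p^{m_j}\partial_{z_j}W(x^*,0)\to\partial_{z_j}F_j(0)$.
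\end{enumerate}
\end{lemma}

\noindent\textit{Proof of Lemma \ref{sp}}: Expand $W$ about a point near the origin, writing the increments of $x_j$ and $z_j$ as $p^{m_j/2}y_j$ and $p^{m_j/2}y_j'$. Consider a monomial of degree $d\geq2$ whose variables have indices $j_1\leq\dots\leq j_d$. It occurs only in the $F_j$ with $j\leq j_1$. So for a fixed $R$, its coefficient has absolute value
\begin{equation}\label{coef}
\ll R^d\,p^{-(m_{j_2}-m_{j_1})/2}\,p^{-(m_{j_3}+\dots+m_{j_d})/2}.
\end{equation}
In particular these coefficients are bounded. Hence there is a constant $c_0$ such that $W$ is affine linear modulo $\Zp$ on each box $|y|\leq p^{-c_0}$. The domain of integration is a disjoint union of such boxes. A box contributes zero unless
\begin{equation}\label{grad}
|\nabla_yW|\leq p^{c_0}
\end{equation}
at each of its points.

(1) At $z=0$ put
$$G_j=p^{m_j}\partial_{x_j}W=\partial_{x_j}F_j+\sum_{i<j}p^{m_j-m_i}\partial_{x_j}F_i.$$
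This is analytic in $x$ and in the parameters $\lambda$ and $p^{m_j-m_i}$, which tend to zero. When $x$ and the parameters vanish, the Jacobian of $G=(G_j)$ is block triangular with diagonal blocks $Q_j$. So we can choose $\rho_j$ components of each $G_j$ which together form part of a coordinate system near $0$, uniformly in the parameters. Condition \eqref{grad} says that $|G_j|\leq p^{c_0-m_j/2}$ for all $j$. It therefore holds on a set of measure $\ll p^{-\frac12\sum\rho_jm_j}$.

(2) The implicit function theorem, applied to $G$, gives the unique point $x^*$ and shows that $x^*\to0$. The last assertion of the lemma follows at once.

Now expand about $(x^*,0)$. The quadratic part in $y$ is $\frac12y^TQ'y$, where $Q'$ is obtained from $Q^*$ by our rescaling of the variables. By \eqref{coef}, $Q'$ tends to $Q=\bigoplus Q_j$. This gives the size of $\det Q^*$. It also gives $\gamma(Q^*)=\gamma(Q)$ and $|\det Q'|=|\det Q|$ for large $N$.

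Let $|y'|\leq1$, and differentiate a monomial of degree $d\geq3$ once. Pair the last $d-2$ factors in \eqref{coef} with the $d-2$ remaining variables of smallest index. Each pair has absolute value at most $\epsilon$. So on the domain of integration
$$\nabla_yW=Q'y+O(1)+O(\epsilon|y|).$$
For small $\epsilon$, condition \eqref{grad} thus confines $y$ to a fixed ball $|y|\leq p^{c_1}$. We enlarge $c_1$ so that \eqref{weil} holds for $Q$.

On this ball the terms of degree at least three tend to zero, by \eqref{coef}. The quadratic terms involving $y'$ lie in $\Zp$ once $|y'|\leq p^{-c}$ with $c$ large. Hence
$$W\equiv W(x^*,0)+\partial_zW(x^*,0)\cdot z+\tfrac12y^TQy\pmod{\Zp}$$
on the ball, and \eqref{weil} gives the formula. $\square$

\section{Localising the Kloosterman sum}

In this section we reduce $\Kl(a)$ to finitely many integrals of the kind just treated. Fix $S$ and a sequence of elements $a$. We pass to subsequences freely.

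\subsection*{The scales}
We may assume that there are subsets $I=I_0\supsetneq I_1\supsetneq\dots\supsetneq I_\ell=S$ and even integers $m_j$ such that
$$\nu_k=m_j+O(1)\quad\text{for }k\in I_{j-1}\setminus I_j,\qquad m_{j+1}-m_j\to\infty,$$
and either $m_1\to\infty$ or $m_1=0$. Put $j_0=1$ in the first case and $j_0=2$ in the second.

Write $L_j=L_{I_j}$, $V_j=L_{j-1}\cap V_{I_j}$ and $\sigma_j=\sigma_{m_j}$. Each $v\in V_S$ is uniquely a product $v=v_\ell\cdots v_1$ with $v_j\in V_j$, and we use the coordinates $x_j=\sigma_j(v_j)$. Let $d_j=\dim V_j$, and let $t_j$ be the sum of $l-i$ over the free entries $(i,l)$ of $V_j$. For these entries $\nu_{il}=m_j+O(1)$. Hence
\begin{equation}\label{jac}
dv=p^{\sum t_jm_j}\prod_j dx_j,\qquad\sum_kr_k=\sum_jt_jm_j+O(1),\qquad E(\nu)=\sum_j\bigl(t_j-\tfrac12d_j\bigr)m_j+O(1).
\end{equation}

Lemma \ref{block} applies to each block $B$ of $I_{j-1}$ for large $N$. Define $R_j:L_{j-1}\to L_{j-1}$ by
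$$R_j(g)_B=p^{-\lfloor\beta_B\rfloor}(g_B)^{[m_j]}.$$
Also put $m_0=0$ and $R_0=\mathrm{id}$. For $B=\{s+1,\dots,t\}$ and $k\in B\setminus S$, Lemma \ref{block} gives
\begin{equation}\label{minors}
\val\Delta_{k-s}(R_j(a)_B)=(k-s)(\beta_B-\lfloor\beta_B\rfloor)+\sum_{s<i\leq k<l\leq t}(\nu_{il}-m_j).
\end{equation}
So all leading minors of $R_j(a)_B$ are bounded, and those with $k\notin I_j$ have bounded valuation. In particular, for each block $B'$ of $I_j$, the determinant of $R_j(a)_{B'}$ has bounded valuation. We may assume that these determinants converge. We may also assume that $R_\ell(a)$ converges to an invertible matrix $A_\ell$, which is again of the form $w_S\tau$.

Let $H_j\subset L_j$ be the set of matrices whose blocks vanish below their antidiagonals. For $0\leq j<\ell$ and a block $B'=\{s+1,\dots,t\}$ of $I_j$, the map $R_jR_{j+1}^{-1}$ multiplies the $(i,l)$ entry of that block by
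$$p^{\,\kappa(B')+(m_{j+1}-m_j)(s+t+1-i-l)}$$
for some integer $\kappa(B')$. Comparing the determinants of $R_j(a)_{B'}$ and $R_{j+1}(a)_{B'}$ shows that $\kappa(B')$ is bounded, so we may assume it is constant. Thus for $j\geq j_0-1$, the map $R_jR_{j+1}^{-1}$ converges on $H_j$ to a map $\pi_j$. This map keeps only the antidiagonal of each block $B'$ and multiplies it by $p^{\kappa(B')}$.

\subsection*{The branches}
Suppose that $A_j=w_{I_j}\tau$ has been defined, with $\tau$ scalar on the blocks of $I_j$. Let $\W_{A_j}$ be the function on $V_j$ obtained by adding the superpotentials of the matrices $(A_j)_B$, over the blocks $B$ of $I_{j-1}$. Choose a critical point $x_j^0$ of this function, let $h_j\in H_{j-1}$ be the corresponding matrix with Hankel blocks, and put $A_{j-1}=\pi_{j-1}(h_j)$.

A sequence of such choices $x^0=(x_\ell^0,\dots,x_j^0)$, where $j\geq j_0$, is a \emph{$j$-branch}. There are finitely many, by Proposition \ref{crit}. A $j_0$-branch is simply called a \emph{branch}.

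For $x$ near $x^0$ and $N$ large we can follow the same steps before passing to the limit. Put $A_\ell(x)=R_\ell(a)$. Given $A_j(x)$, let $u_j\in U_-\cap L_{j-1}$ be the element with $u_jA_j(x)x_j\in H_{j-1}$, and put
\begin{equation}\label{rec}
F_j=\chi(u_j)+\chi(x_j),\qquad A_{j-1}(x)=R_{j-1}R_j^{-1}\bigl(u_jA_j(x)x_j\bigr).
\end{equation}
These are fixed analytic functions of $x_j,\dots,x_\ell$ and of the convergent parameters $R_\ell(a)$ and $p^{m_i-m_{i-1}}$, $i\geq j$. At the limit of the parameters, and with $x_i=x_i^0$ for $i>j$, we have $A_j(x)=A_j$ and $F_j=\W_{A_j}(x_j)$. So the $F_j$ satisfy the hypotheses of Section 5, with origin at $x^0$.

By induction, $u_-=\sigma_j^{-1}(u_j)\cdots\sigma_\ell^{-1}(u_\ell)$ satisfies
\begin{equation}\label{unwind}
A_{j-1}(x)=R_{j-1}(u_-av_\ell\cdots v_j),\qquad\chi(u_-)+\chi(v_\ell\cdots v_j)=\sum_{i\geq j}p^{-m_i}F_i.
\end{equation}

\begin{prop}\label{loc}
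For every small enough $\epsilon>0$ and all large $N$,
$$\Kl(a)=p^{\sum t_jm_j}\sum_{\text{branches }x^0}\omega(x^0)\int_{|x-x^0|\leq\epsilon}\psi\Bigl(\sum_{j\geq j_0}p^{-m_j}F_j\Bigr)\,dx,$$
where $\omega(x^0)$ does not depend on $N$. If $j_0=1$, then $\omega(x^0)=1$, the phase equals $\W_a$, and every critical point of $\W_a$ lies in one of the disjoint domains of integration. The permitted range of $\epsilon$ depends only on the limits $A_\ell$ and $\pi_j$.
\end{prop}

\subsection*{Averaging}
For $j\geq j_0$, let $U_j=\{u\in U:\sigma_j(u)\equiv1\bmod p^{m_j/2}\}$. These compact groups increase with $j$. Let $\Psi_j(v)$ be the average of $\Psi(vk)$ over $k\in U_j$. Let $\mathcal S_j\subset V_S$ be the set where $\Psi_j\neq0$, together with the critical points of $\W_a$ when $j_0=1$.

If $j_0=2$, put $\Psi_1=\Psi$ and let $\mathcal S_1$ be its support. In that case, for $v\in\mathcal S_1$, the element $v_1$ is the $V_{I_1}$-factor of an element of $K$ whose minors $\Delta_k$, $k\notin I_1$, have bounded valuation. So $v_1$ lies in a fixed compact open set $\Omega$.

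Since $\Psi_j$ is an average of $\Psi_{j-1}$, in both cases we have
\begin{equation}\label{nest}
\mathcal S_j\subset\mathcal S_{j-1}U_j\qquad\text{for }j\geq2.
\end{equation}
For $k\in U$, let $k_i\in L_i$ be its block diagonal part. The action $v\mapsto vk$ on $V_S$ is then given by
\begin{equation}\label{act}
v_i\mapsto k_i^{-1}v_ik_{i-1},\qquad v_i\cdots v_1\mapsto k_i^{-1}(v_i\cdots v_1)k.
\end{equation}

\begin{lemma}\label{adm}
Let $j\geq j_0$, $v\in\mathcal S_j$ and $g=(av)^{[m_j]}$. Then $g\xi g^{-1}\in e+\fb_-$ for some $\xi\equiv f\bmod p^{m_j/2}$.
\end{lemma}

\noindent\textit{Proof of Lemma \ref{adm}}: At a critical point we can take $\xi=f$. So suppose that $\Psi_j(v)\neq0$. Write $m=m_j$, $\Lambda=p^{m/2}M_n(\Zp)$ and $g=DavD$. On the group $J=D(1+\Lambda)D^{-1}$, the function
$$\theta\bigl(D(1+Y)D^{-1}\bigr)=\psi(p^{-m}\tr fY)$$
is a character. We have $J=U_j(J\cap B_-)$. The character $\theta$ equals $\psi\circ\chi$ on $U_j$, and it is trivial on $J\cap B_-$, which lies in $K$.

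Let $\Phi_J(y)$ be the average of $\Phi(yk)\theta(k)$ over $k\in J$. It follows that $\Psi_j(v)=\Phi_J(av)\psi(\chi(v))$, and that
$$\Phi_J(u_-yk)=\psi(-\chi(u_-))\,\theta(k)^{-1}\,\Phi_J(y)\qquad\text{for }u_-\in U_-,\ k\in J.$$

Let $X\in\fu_-\cap g\Lambda g^{-1}$. Put $u_-=D^{-1}(1+X)D$ and $k=D(1+g^{-1}Xg)D^{-1}$, so that $u_-av=avk$. As $\Phi_J(av)\neq0$, we get
$$\psi\bigl(p^{-m}\tr X(e-gfg^{-1})\bigr)=1.$$
So $p^{-m}(e-gfg^{-1})$ lies in the dual of $\fu_-\cap g\Lambda g^{-1}$ for the trace pairing. This dual is $\fb_-+p^{-m}g\Lambda g^{-1}$, and the lemma follows. $\square$

\begin{lemma}\label{forward}
Let $j\geq j_0$ and take a sequence $v\in\mathcal S_j$. Then $\sigma_j(v_{j-1}\cdots v_1)\to1$. Moreover every subsequence has a further subsequence along which $x_j$ converges, and along which $u_-R_j(av_\ell\cdots v_j)$ converges to a matrix with Hankel blocks, for suitable $u_-\in U_-\cap L_{j-1}$.
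\end{lemma}

\noindent\textit{Proof of Lemma \ref{forward}}: We use induction on $j$. The first claim is empty for $j=1$. For $j\geq2$, by \eqref{nest} there is a $k\in U_j$ with $v'=vk\in\mathcal S_{j-1}$. The element $\sigma_{j-1}(v'_{j-1}\cdots v'_1)$ is bounded, either by induction or because $v_1'\in\Omega$. So $\sigma_j(v'_{j-1}\cdots v_1')\to1$. Since $\sigma_j(k)\to1$, the first claim follows from \eqref{act}.

Now take $\xi$ from Lemma \ref{adm}, and conjugate it by $\sigma_j(v_{j-1}\cdots v_1)$. We obtain $\xi'\to f$ with
$$g'\xi'g'^{-1}\in e+\fb_-,\qquad\text{where }g'=(av_\ell\cdots v_j)^{[m_j]}\in L_{j-1}.$$
This relation passes to the diagonal blocks for $I_{j-1}$. The blocks of $g'$ are scalar multiples of those of $R_j(av_\ell\cdots v_j)$, whose leading minors are given by \eqref{minors}. So Lemma \ref{compact} gives the convergence of $u_-R_j(av_\ell\cdots v_j)$. The $V_{I_j}$-factor of this matrix is $x_j$. It converges because the minors with $k\notin I_j$ have non-zero limits. $\square$\\

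\noindent\textit{Proof of Proposition \ref{loc}}: Put $\mathcal D_{\ell+1}=V_S$. For $j_0\leq j\leq\ell$, let $\mathcal D_j$ be the set of $v$ such that $\sigma_j(v_{j-1}\cdots v_1)$ is integral and $(x_\ell,\dots,x_j)$ is within $\epsilon$ of a $j$-branch. For large $N$ we have $\mathcal D_j\subset\mathcal D_{j+1}$. Also $\mathcal D_j$ is stable under $U_j$, by \eqref{act}, since $\sigma_i(U_j)$ shrinks to the identity for $i\geq j$. We claim that for large $N$
\begin{equation}\label{claim}
\mathcal S_j\cap\mathcal D_{j+1}\subset\mathcal D_j.
\end{equation}

If not, take a sequence of counterexamples $v$. We may assume that $(x_\ell,\dots,x_{j+1})$ converges to a point within $\epsilon$ of one $(j+1)$-branch, and that the convergence in Lemma \ref{forward} holds. Let $\bar x_j$ be the limit of $x_j$. The matrix $A_j(x)$ converges to a matrix $A$ with antidiagonal blocks, which is within $O(\epsilon)$ of $A_j$.

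By \eqref{unwind}, $R_j(av_\ell\cdots v_j)$ lies in $(U_-\cap L_{j-1})A_j(x)x_j$. Since $A\bar x_j$ is invertible, we can pass to the limit. So $(U_-\cap L_{j-1})A\bar x_j$ contains a matrix with Hankel blocks. By Lemma \ref{scalar}, each block of $A$ is then a scalar multiple of the corresponding block of $A_j$.

By \eqref{unwind} again, the determinants of the blocks of $A_j(x)$ do not depend on $x$. So these scalars are roots of unity of order at most $n$, and for small $\epsilon$ we must have $A=A_j$. Hence $\bar x_j$ extends our $(j+1)$-branch to a $j$-branch. With the first claim of Lemma \ref{forward}, this gives $v\in\mathcal D_j$ for large $N$. This contradiction proves \eqref{claim}.

The set $\mathcal D_{j+1}\setminus\mathcal D_j$ is stable under $U_j$. So the integral of $\Psi$ over it equals that of $\Psi_j$, which is zero by \eqref{claim}. Therefore $\Kl(a)$ is the integral of $\Psi$ over $\mathcal D_{j_0}$.

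Suppose $j_0=1$. By \eqref{claim}, all critical points lie in $\mathcal D_1$. By \eqref{unwind}, on $\mathcal D_1$ we have
$$\W_a=\sum_j p^{-m_j}F_j,\qquad\Psi=\psi(\W_a)\,\Phi(A_0(x)).$$
The matrix $A_0$ is a scalar multiple of $w_0$ with unit determinant. So $A_0(x)\in K$ and $\Phi(A_0(x))=1$.

Suppose $j_0=2$. Then $R_1=\mathrm{id}$, and on $\mathcal D_2$ we have
$$\Psi=\psi\Bigl(\sum_{j\geq2}p^{-m_j}F_j\Bigr)\,\Phi(A_1(x)v_1)\,\psi(\chi(v_1)).$$
This vanishes unless $v_1\in\Omega$. For $v_1\in\Omega$, the integrality condition in $\mathcal D_2$ is automatic for large $N$, and $\Phi(A_1(x)v_1)=\Phi(A_1v_1)$ for small $\epsilon$. Integrating over $v_1\in\Omega$ gives the constant $\omega(x^0)$.

In both cases the formula now follows from \eqref{jac}. $\square$

\section{The formula and the size of $\Kl(a)$}

Suppose that the $N$th term of our sequence has an $N$-generic filling. Then each block of $I_{j-1}$ is a union of at most two blocks of $I_j$. By Proposition \ref{crit}(3), the Hessians $Q_j$ are invertible on every branch.\\

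\noindent\textit{Proof of Theorem \ref{A}}: Suppose that no constant $C$ works. Then for some $S$ there is a sequence whose $N$th term has an $N$-generic filling with all $\nu_k\geq N$, and for which either the formula fails or some term lies outside $[N^{-1}p^{E(\nu)},Np^{E(\nu)}]$ in absolute value.

Pass to a subsequence as in Section 6, so that $j_0=1$. By Proposition \ref{loc} and Lemma \ref{sp}(2), for large $N$ the critical points of $\W_a$ are in bijection with the branches, and each contributes
$$p^{\sum t_jm_j}\,\gamma(Q^*)\,|\det Q^*|^{-1/2}\,\psi(\W(h)).$$
The Hessians $Q^*$ and $Q_h$ differ by the change of coordinates from $x$ to $v$. So $\gamma(Q^*)=\gamma(Q_h)$, and by \eqref{jac}
$$|\det Q_h|^{-1/2}=p^{\sum t_jm_j}|\det Q^*|^{-1/2}\asymp p^{E(\nu)}.$$
This contradicts the choice of the sequence. $\square$\\

\noindent\textit{Proof of Theorem \ref{B}}: As before, it is enough to prove each bound along a subsequence of any sequence of $N$-generic fillings. Part (1) follows from Proposition \ref{loc}, Lemma \ref{sp}(1) and \eqref{jac}, since $\rho_j=d_j$ for $j\geq j_0$.

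For part (2) the fillings are integral and $j_0=1$. All the $\beta_B$ are integers. Start with $a=w_S\tau$, where $\tau=p^{\beta_B}$ on each block $B$ of $S$. This element has filling $\nu$. We first multiply $a$ by fixed units, so as to produce one special branch.

Suppose a $(j+1)$-branch has been chosen. Let $B$ be a block of $I_{j-1}$ which is cut by $I_j$ at the index $k$, into pieces of sizes $b_1$ and $b_2$, and put $b=b_1+b_2$. By \eqref{minors}, the scalars of $A_j$ on the two pieces have valuations $b_2(\nu_k-m_j)$ and $-b_1(\nu_k-m_j)$. So the valuation of their ratio $q$ is divisible by $b$.

Multiplying $a$ by a unit on one of the two pieces multiplies $q$ by that unit or its inverse. It changes neither the points $x_i^0$ nor the corresponding ratios for $i>j$. So we can arrange that $-q=\alpha^b$ with $\alpha\in\Qp$.

Since $p\equiv1\bmod b$, there is a primitive $b$th root of unity $\zeta\in\Qp$. Using Proposition \ref{crit}(3), choose on $B$ the critical point whose polynomial has roots $\alpha,\alpha\zeta,\dots,\alpha\zeta^{b_1-1}$. No other divisor of $X^b+q$ of degree $b_1$ has the same sum of roots. Indeed, embed $\mathbb Q(\zeta)$ in $\mathbb C$ by $\zeta\mapsto e^{2\pi i/b}$. Then $1,\zeta,\dots,\zeta^{b_1-1}$ have strictly larger components in the direction of their sum than the other $b$th roots of unity. Doing this for each $B$, and for $j=\ell,\dots,1$, defines the special branch.

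Now replace $a$ by $a(z)=a\prod_j(1+z_j)$, where $z_j$ is scalar on each block of $I_j$. We let $z$ range over the additive group
$$\mathcal Z=\{z:|z_j|\leq p^{-m_j/2-c}\text{ for all }j\},$$
with $c$ a large constant. Any sequence $a(z)$ with $z\in\mathcal Z$ has the same fillings and the same limits as $a$. So for large $N$, Proposition \ref{loc} holds for all $z\in\mathcal Z$ with the same domains of integration.

Since $z_j$ commutes with $v_i$ for $i>j$, the phase $\W_{a(z)}$ is computed by \eqref{rec} with $A_j(x)x_j$ replaced by $A_j(x)(1+z_j)x_j$. Lemma \ref{sp}(2) therefore gives
$$\Kl(a(z))=\sum_{\text{branches }x^0}T(x^0)\,\vartheta_{x^0}(z),$$
where $|T(x^0)|\asymp p^{E(\nu)}$ and $\vartheta_{x^0}(z)=\psi(\partial_zW(x^*,0)\cdot z)$ is a character of $\mathcal Z$. By the same lemma and \eqref{var}, the functional $p^{m_j}\partial_{z_j}W(x^*,0)$ converges to
$$z_j\mapsto-\tr\bigl(x_j^0f(x_j^0)^{-1}z_j\bigr),$$
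where $f$ is taken on each block of $I_{j-1}$.

Compare another branch with the special one, and let $j$ be the largest index at which they differ. They have the same $A_j$, and they use different divisors of $X^b+q$ on some block. The sums of the roots of these divisors are different, so the two limit functionals are different. Hence for large $N$ the two characters of $\mathcal Z$ are different.

It follows that the special $T(x^0)$ is a Fourier coefficient of $z\mapsto\Kl(a(z))$. So $|\Kl(a(z))|\geq|T(x^0)|\gg p^{E(\nu)}$ for some $z\in\mathcal Z$. $\square$

\section{The best exponent for the long element}

In this section $S=\emptyset$, and the fillings need not be generic.\\

\noindent\textit{Proof of Theorem \ref{C}}: Take $p\equiv1\bmod n!$ and an integer $C$ as in Theorem \ref{B}. Apply part (2) of that theorem to $\nu_k=m+Ck$, with $m\to\infty$. Then
$$\sum_k r_k=\frac{n^3-n}{6}\,m+O(1),\qquad \sum_k r_k-E(\nu)=\frac{n(n-1)}{4}\,m+O(1).$$
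This gives $\delta_n\leq\frac{3}{2(n+1)}$.

For the lower bound take any $p$ and any sequence, and pass to a subsequence as in Section 6. By Proposition \ref{loc}, Lemma \ref{sp}(1) and \eqref{jac}, a branch contributes
$$\ll p^{\sum r_k-\frac12\sum_{j\geq j_0}\rho_jm_j}.$$
For a block $B$ of $I_{j-1}$, let $\rho(B)$ be the total rank of the parts of $Q_j,\dots,Q_\ell$ which lie inside $B$. Summation by parts gives
\begin{equation}\label{parts}
\sum_{j\geq j_0}\rho_jm_j=\sum_{j\geq j_0}(m_j-m_{j-1})\sum_B\rho(B),\qquad\sum_kr_k=\sum_{j\geq j_0}(m_j-m_{j-1})\sum_B\frac{|B|^3-|B|}{6}+O(1),
\end{equation}
where $B$ runs over the blocks of $I_{j-1}$.

Let $b=|B|\geq2$. The block $B$ is cut successively into single points, and the Hessians involved have total size $b(b-1)/2$. By Proposition \ref{crit}(2), the corank at each step is at most the number of points outside a largest piece. Such a point lands in a piece of at most half the previous size, so each point is counted at most $\log_2b$ times. Hence
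$$\rho(B)\geq\tfrac12b(b-1)-b\log_2b.$$

We also have $\rho(B)\geq1$. If $B$ is first cut into two pieces, this follows from Proposition \ref{crit}(3). If it is first cut into more pieces, the largest of size $b'$, then the Hessian has size greater than $b-b'$ and corank at most $b-b'$.

Put
$$\delta=\min_{2\leq b\leq n}\ \frac{3\max\{1,\ \tfrac12b(b-1)-b\log_2b\}}{b^3-b}.$$
By \eqref{parts}, $\Kl(a)\ll p^{(1-\delta)\sum r_k}$ along our subsequence. As the original sequence was arbitrary, this bound holds for all $a$, and so $\delta_n\geq\delta$. The expression in the minimum is positive for every $b$, is eventually decreasing, and equals $\frac{3}{2b}+O(b^{-2}\log b)$. So for large $n$ the minimum is attained at $b=n$, and the theorem follows. $\square$

\end{document}
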